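\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PF}{\mathfrak{P}}
\newcommand{\dd}{{\rm d}}

\title{The minima of Craig's lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a prime $p$ and $k<p/2$, Craig's lattice $A_{p-1}^{(k)}$ has minimum at least $2k$. We prove that this bound is almost never the true minimum: it is attained for only $o(p)$ values of $k$. The proof attaches to a short vector a logarithmic differential form in characteristic $p$, whose numerator solves a differential equation independent of $p$. We also show that the minimum is $p-1$ for $2p/5\le k<p/2$, and that every prime $p$ with $n+1<p<2n-1$ divides the constant of every ideal Prouhet--Tarry--Escott solution of size $n$.

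\vspace{1ex}
\noindent{\sl\small Mathematics Subject Classification} (2020): Primary 11H31; Secondary 11T06, 11D72, 12H05.
\end{abstract}

\section{Introduction}

This paper decides how often Craig's lower bound for the minimum of his lattices is sharp. Let $p$ be an odd prime and $1\le k\le p-1$. The lattice $A^{(k)}=A_{p-1}^{(k)}$ consists of the functions $v:\FF_p\to\ZZ$ with
\[
 \sum_a v(a)=0,\qquad \sum_a v(a)\,a^j\equiv0 \pmod p\quad(1\le j<k),
\]
and carries the norm $N(v)=\sum_a v(a)^2$. We write $\mu_p(k)$ for its minimum. These lattices were introduced in \cite{Craig}, and they are a classical explicit source of dense packings (\cite{CS}, Chapter 8, \S 6). Up to similarity they are periodic in $k$ with period $(p-1)/2$, so the range of interest is $k\le(p-1)/2$. Craig's bound states that
\[
 \mu_p(k)\ge 2k .
\]

Finding the true minimum is an old problem, see \cite{BB} and \cite{Martinet}, \S 5.4. Apart from computations for small $p$, the known results mostly establish equality. It holds if $k$ is a proper divisor of $p-1$ (Bachoc and Batut \cite{BB}), if $k=(p+1)/4$ (Elkies, see \cite{Gross}), and, by the Chebotarev theorem for function fields, if $k$ is fixed and $p$ is large. We know of no earlier result which gives strict inequality for a positive proportion of the $k<p/2$.

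Our main result (Theorem \ref{main}) gives it for almost all of them. For every $\epsilon>0$ there is a $\delta>0$ such that, for all large $p$,
\[
 \mu_p(k)\ge 2k+\delta p
\]
holds with at most $\epsilon p$ exceptions $k\le(p-1)/2$.

In \S\ref{formsec} we regard a vector of $A^{(k)}$ as the list of residues of a logarithmic differential form $-P\,\dd x/(x^p-x)$. For a short vector, the polynomial $P$ takes few values on most of $\FF_p$. In \S\ref{odesec} we deduce that $P$ solves an algebraic differential equation which does not depend on $p$. The tool is an auxiliary polynomial in the style of Stepanov \cite{Stepanov}. The idea of treating the unknown higher derivatives as free variables in such an interpolation comes from the list decoding of Reed--Solomon codes \cite{BCPZZ}; we prove the version that we need. In \S\ref{limitsec} we show that the differential relations satisfied by $P$ determine the limiting frequencies of its values. Only countably many systems of relations are possible. Hence $k/p$ has only countably many limit points along sequences for which Craig's bound is asymptotically sharp, and the main result follows.

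The last two sections contain results which hold for every $p$. In \S\ref{exactsec} we adapt an argument of R\'edei \cite{Redei} to show that Craig's bound is strict for $(p-1)/3<k<(p-1)/2$. For $2p/5\le k<p/2$ we find the minimum and all minimal vectors. In \S\ref{ptesec} we replace $N(v)$ by $\sum_a|v(a)|$. Equality in Craig's bound then becomes the ideal Prouhet--Tarry--Escott problem modulo $p$. We determine all primes $n<p\le 2n+1$ for which it has a solution of size $n$. This extends a divisibility theorem of Rees and Smyth \cite{RS} from primes below roughly $7n/6$ to primes below $2n-1$.

We do not obtain a formula for $\mu_p(k)$ valid for all $k$. The constant $\delta$ above is not effective, and our results give no information when $k=o(p)$.

\section{Lattice vectors and logarithmic forms}\label{formsec}

\subsection{}
Throughout, $p$ is an odd prime, $\chi$ is the Legendre symbol on $\FF_p$, and $u=x^p-x$. The symbol $O(x^{-j})$ refers to Laurent expansions at $x=\infty$.

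Let $v:\FF_p\to\ZZ$ be a nonzero function with $\sum_a v(a)=0$. Put $\ell(v)=\sum_a|v(a)|$ and $m=\ell(v)/2$. The polynomials
\[
 f=\prod_{v(a)>0}(x-a)^{v(a)},\qquad g=\prod_{v(a)<0}(x-a)^{-v(a)}
\]
in $\FF_p[x]$ are monic, coprime and of degree $m$. Let $P_v\in\FF_p[x]$ be the polynomial of degree less than $p$ with $P_v(a)\equiv v(a)\bmod p$ for all $a$. A comparison of residues shows that
\begin{equation}\label{omegaeq}
 \omega_v:=\frac{\dd f}{f}-\frac{\dd g}{g}
   =\sum_a\frac{v(a)\,\dd x}{x-a}=-\frac{P_v\,\dd x}{u}.
\end{equation}

\begin{lem}\label{dictlem}
\begin{itemize}
\item[(i)] For $1\le k\le p-1$, we have $v\in A^{(k)}$ if and only if $\deg P_v\le p-1-k$.
\item[(ii)] Suppose that $m<p$, and write $\deg(f-g)=m-j$. Then $1\le j\le m$ and $\deg P_v=p-1-j$.
\item[(iii)] If $v\in A^{(k)}$, then $N(v)\ge\ell(v)\ge 2k$.
\end{itemize}
\end{lem}

\begin{proof}
The coefficient of $x^{-j-1}\dd x$ in $\omega_v$ is $\sum_a v(a)a^j$. So $v\in A^{(k)}$ means that $\omega_v=O(x^{-k-1})\,\dd x$, and (i) follows from \eqref{omegaeq}.

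In (ii), the bounds on $j$ hold because $f$ and $g$ are distinct and monic. We have $f/g=1+cx^{-j}+\cdots$ with $c\ne0$. Therefore $\omega_v=(-jc\,x^{-j-1}+\cdots)\,\dd x$, and $jc\neq 0$ since $j<p$. This gives the degree of $P_v$.

For (iii) we need $m\ge k$. This is trivial if $m\ge p$, and follows from (i) and (ii) otherwise.
\end{proof}

Part (iii) is Craig's bound. The lemma shows that $\mu_p(k)=2k$ if and only if some polynomial of degree $k$ has two fibers which both consist of $k$ distinct points of $\FF_p$.

\begin{exa}\label{powerexa}
If $k$ is a proper divisor of $p-1$, then $x^k$ has two such fibers, so $\mu_p(k)=2k$. For $k=(p-1)/2$ we obtain the vector $\chi$. Its translates and their negatives are $2p$ vectors of norm $p-1$, and they lie in $A^{(k)}$ for every $k\le(p-1)/2$. We call them the {\em Legendre vectors}.
\end{exa}

\section{A differential equation independent of $p$}\label{odesec}

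\subsection{}
Let $\pi(E)$ be the number of partitions $\lambda$ of size $|\lambda|\le E$, the empty partition included. Let $\pi(E,J)$ be the number of those with at most $J$ parts.

\begin{lem}\label{partlem}
Fix $\tau>1$. One can choose integers $E=E(M)\ge0$ such that
\[
 \frac{\pi(E+M)}{\pi(E,\lfloor\tau M\rfloor)}=o(M)\qquad(M\to\infty).
\]
\end{lem}

\begin{proof}
Put $J=\lfloor\tau M\rfloor$. For $0<q<1$ we have
\[
 \sum_{E\ge0}\pi(E,J)q^E=\frac1{1-q}\prod_{j\le J}\frac1{1-q^j},\qquad
 \sum_{E\ge0}\pi(E+M)q^E\le\frac{q^{-M}}{1-q}\prod_{j\ge1}\frac1{1-q^j}.
\]
Hence there is an $E$ with
\[
 \frac{\pi(E+M)}{\pi(E,J)}\le q^{-M}\prod_{j>J}(1-q^j)^{-1}.
\]
Fix $\kappa$ with $1/\tau<\kappa<1$ and take $q=M^{-\kappa/M}$. Then $q^{-M}=M^\kappa$ and $1-q\sim\kappa(\log M)/M$. It follows that $\sum_{j>J}q^j\le M^{-\kappa\tau}/(1-q)$ tends to $0$. So the product tends to $1$.
\end{proof}

\subsection{}
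For $P\in\FF_p[x]$ we denote by $P^{[j]}$ the Hasse derivatives, defined by $P(x+t)=\sum_jP^{[j]}t^j$. For $G\in\ZZ[U,X_0,X_1,\ldots]$ we put
\[
 G\langle P\rangle=G(u,P,P^{[1]},P^{[2]},\ldots)\in\FF_p[x].
\]
We use the same notation if $G$ has rational coefficients whose denominators are prime to $p$.

\begin{prop}\label{odeprop}
Let $C\subset\ZZ$ be finite and $0<\eta<1/2$. There is a nonzero $Q\in\ZZ[U,X_0,X_1,\ldots]$ with the following property for all sufficiently large $p$. If $P\in\FF_p[x]$ has degree at most $(1-2\eta)p$, and if $P(a)\in C\bmod p$ for at least $(1-\eta)p$ elements $a\in\FF_p$, then $Q\langle P\rangle=0$.
\end{prop}

\begin{proof}
Let $M$ be a large integer. Put $B=\lfloor\eta M/12\rfloor$ and $J=\lfloor(1+\eta/2)M\rfloor$, and let $E$ be given by Lemma \ref{partlem} for $\tau=1+\eta/2$. For a partition $\lambda$ with parts $\lambda_1,\lambda_2,\ldots\ge1$, write $X^\lambda=\prod_lX_{\lambda_l+1}$. We look for $Q$ in the span of the monomials
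\[
 U^iX_0^{b_0}X_1^{b_1}X^\lambda,\qquad 0\le i,b_0,b_1<B,\quad|\lambda|\le E,\quad
 \lambda\text{ has at most $J$ parts}.
\]
There are $B^3\pi(E,J)$ of them. We require that, for every $c\in C$,
\begin{equation}\label{interpeq}
 Q\Big(U,\;c-\sum_{j=1}^{M-1}X_jU^j,\;X_1,X_2,\ldots\Big)\equiv0\pmod{U^M}.
\end{equation}

When the left side is expanded, each factor $X_jU^j$ raises the size of $\lambda$ by $j-1$ and the exponent of $U$ by $j$. So, modulo $U^M$, only monomials $U^iX_1^bX^\lambda$ with $i<M$, $b<2B$ and $|\lambda|\le E+M$ occur. Thus \eqref{interpeq} amounts to at most $2|C|MB\,\pi(E+M)$ homogeneous linear equations over $\ZZ$. By Lemma \ref{partlem}, this number is less than $B^3\pi(E,J)$ if $M$ is large. We fix such an $M$ and a nonzero integral solution $Q$.

Let $p\ge M$ and let $P$ be as in the statement. Suppose that $a\in\FF_p$ and $P(a)\equiv c$ with $c\in C$. Then $P(x^p)-c$ is divisible by $x^p-a=(x-a)^p$. On the other hand,
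\[
 P(x^p)=P(x+u)=\sum_jP^{[j]}u^j,
\]
and $u(a)=0$. Therefore $P\equiv c-\sum_{j=1}^{M-1}P^{[j]}u^j$ modulo $(x-a)^M$. By \eqref{interpeq}, the polynomial $Q\langle P\rangle$ is divisible by $(x-a)^M$. So it has at least $(1-\eta)Mp$ zeros, counted with multiplicity. Its degree is at most
\[
 \big(3B+J(1-2\eta)\big)p\le(1-5\eta/4)Mp .
\]
Hence it is zero.
\end{proof}

\section{Limit distributions}\label{limitsec}

\subsection{}

\begin{defn}\label{limdef}
A family $\theta=(\theta_c)_{c\in\ZZ}$ of nonnegative reals with sum $1$ is a {\em limit distribution} if there are primes $p_i\to\infty$ and polynomials $P_i\in\FF_{p_i}[x]$ such that $\limsup_i(\deg P_i)/p_i<1$ and
\[
 \theta_c=\lim_i\frac{\#\{a\in\FF_{p_i}:P_i(a)\equiv c\}}{p_i}\qquad\text{for all }c\in\ZZ .
\]
\end{defn}

We shall prove that there are only countably many limit distributions. To this end we attach to each of them an ideal in a ring of characteristic zero.

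Let $R=\QQ[U,X_0,X_1,\ldots]$, with the derivation $D$ given by $DU=-1$ and $DX_j=(j+1)X_{j+1}$. Then $(DG)\langle P\rangle$ is the derivative of $G\langle P\rangle$ with respect to $x$. We call an ideal $\pp\subset R$ {\em admissible} if it is nonzero, prime, stable under $D$, and satisfies $\pp\cap\QQ[U]=0$.

For such an ideal we put $A=R/\pp$. Let $V(e,W)\subset A$ be the $\QQ$-span of the monomials
\[
 X_{j_1}\cdots X_{j_s},\qquad 0\le s\le e,\quad j_1+\cdots+j_s\le W .
\]
Note that $D$ maps $V(e,W)$ into $V(e,W+1)$. Let $h(e,W)\ge1$ be the dimension of the $\QQ(U)$-span of $V(e,W)$ in the fraction field of $A$. For $c\in\ZZ$, let $h_c(e,W)$ be the dimension over $\QQ$ of the image of $V(e,W)$ in
\[
 A_c=A/(U,X_0-c).
\]

Parts (i) and (ii) of the next lemma are standard differential algebra, compare \cite{Ritt}.

\begin{lem}\label{alglem}
\begin{itemize}
\item[(i)] There are only countably many admissible ideals.
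\item[(ii)] For each of them, $h(e,W)$ is bounded by a polynomial in $e$ and $W$.
\item[(iii)] For a finite set $C\subset\ZZ$, we have $\sum_{c\in C}h_c(e,W)\le h(e+|C|,W)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $r\ge0$ be minimal such that $\pp$ meets $R_r=\QQ[U,X_0,\ldots,X_r]$ nontrivially. Then $\pp\cap R_r$ is generated by an irreducible polynomial $Q$ which involves $X_r$. The partial derivative $S=\partial Q/\partial X_r$ does not lie in $\pp$. We have
\[
 DQ=(r+1)SX_{r+1}+Q_1\in\pp,\qquad\text{with }Q_1\in R_r .
\]
Hence the derivation $\Delta=S\cdot D$ preserves the subring $R_r/(Q)$ of $A$, and its restriction to this subring is determined by $Q$. Since $X_j=D^jX_0/j!$, the map from $R$ to the fraction field of $R_r/(Q)$ is also determined by $Q$. Its kernel is $\pp$. This proves (i).

Filter $R_r/(Q)$ by total degree. Choose $b$ such that $S$ has degree at most $b$ and $\Delta$ raises degrees by at most $b$. The formula
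\[
 D\Big(\frac{G}{S^{2j}}\Big)=\frac{S\,\Delta G-2j\,G\,\Delta S}{S^{2j+2}}
\]
shows inductively that $X_j=G_j/S^{2j}$, where $G_j\in R_r/(Q)$ has degree at most $1+2bj$. So $S^{2W}V(e,W)$ consists of elements of $R_r/(Q)$ of degree at most $e+2bW$. This proves (ii).

A linear relation over $\QQ(U)$ between elements of $A$ can be scaled so that its coefficients lie in $\QQ[U]$ and are not all divisible by $U$. Therefore the image of $V(e+|C|,W)$ in $A/UA$ has dimension at most $h(e+|C|,W)$. The same then holds for its image in $\bigoplus_{c\in C}A_c$. For $c\in C$, let $L_c\in\QQ[X_0]$ be the polynomial of degree less than $|C|$ which is $1$ at $c$ and $0$ on the rest of $C$. The space $L_cV(e,W)$ lies in $V(e+|C|,W)$. Its image has dimension $h_c(e,W)$ in $A_c$ and is zero in the other summands. This proves (iii).
\end{proof}

\subsection{}\label{rhosec}
We now attach a family of numbers $(\rho_c)_{c\in\ZZ}$ to each admissible ideal $\pp$. Put $H_j=h(j^2,j^5)$. This sequence is nondecreasing, and it grows at most polynomially by Lemma \ref{alglem} (ii). So $H_{j+1}/H_j$ tends to $1$ along some infinite set $\mathcal J$ of integers $j$. If $|C|\le2j+1$, then Lemma \ref{alglem} (iii) gives
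\[
 \sum_{c\in C}h_c\big(j^2,(j+1)^5\big)\le H_{j+1}.
\]
After shrinking $\mathcal J$ by a diagonal argument, the limits
\[
 \rho_c=\lim_{j\in\mathcal J}\frac{h_c\big(j^2,(j+1)^5\big)}{H_j}
\]
exist for all $c\in\ZZ$, and they satisfy
\begin{equation}\label{rhoeq}
 \sum_{c\in\ZZ}\rho_c\le1 .
\end{equation}
We fix one such set $\mathcal J$ for each $\pp$. Then $(\rho_c)$ depends only on $\pp$.

\begin{thm}\label{countthm}
Every limit distribution is equal to the family $(\rho_c)$ of some admissible ideal. In particular, there are only countably many limit distributions.
\end{thm}

\begin{proof}
Let $\theta$, $p_i$ and $P_i$ be as in Definition \ref{limdef}. For fixed $G\in R$, the polynomial $G\langle P_i\rangle$ is defined for all large $i$. Since $R$ is countable, we may pass to a subsequence such that, for each $G$, this polynomial is either zero for all large $i$ or nonzero for all large $i$. Let $\pp$ be the set of those $G$ for which the first case occurs.

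Clearly $\pp$ is a prime ideal, it is stable under $D$, and $\pp\cap\QQ[U]=0$. Choose $0<\eta<1/2$ such that $\deg P_i\le(1-2\eta)p_i$ for large $i$, and a finite set $C$ with $\sum_{c\in C}\theta_c>1-\eta$. Proposition \ref{odeprop} then yields a nonzero element of $\pp$. So $\pp$ is admissible.

We claim that for all $c\in\ZZ$ and all positive integers $e,W,T,M$,
\begin{equation}\label{padeeq}
 T\,h(e,W)>M\,h_c(e,W+M)\quad\Longrightarrow\quad M\theta_c\le T+e .
\end{equation}
To see this, choose $h(e,W)$ monomials $g_l\in V(e,W)$ which are linearly independent over $\QQ(U)$. The products $U^tg_l$ with $0\le t<T$ span a $\QQ$-subspace $Y\subset A$ of dimension $T\,h(e,W)$. For $y\in Y$ and $0\le s<M$, the Leibniz rule shows that the image of $D^sy$ in $A_c$ lies in the image of $V(e,W+M)$. Under the hypothesis of \eqref{padeeq}, there is therefore a nonzero $y\in Y$ for which these $M$ images all vanish.

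Represent $y$ by the corresponding combination $G\in R$ of the monomials $U^tg_l$. Then
\[
 G\notin\pp,\qquad D^sG\in(U,X_0-c)+\pp\quad(0\le s<M).
\]
For large $i$, the polynomial $G\langle P_i\rangle$ is thus nonzero, and its degree is at most $(T+e)p_i$. Its derivatives of order less than $M$ vanish at every $a\in\FF_{p_i}$ with $P_i(a)\equiv c$. Once $p_i\ge M$, each such $a$ is a zero of multiplicity at least $M$. Dividing by $p_i$ and passing to the limit, we obtain \eqref{padeeq}.

Now fix $c$ and a real number $\rho>\rho_c$. For $j\in\mathcal J$ we take
\[
 e=j^2,\qquad W=j^5,\qquad T=j^3,\qquad M=\lfloor j^3/\rho\rfloor .
\]
If $j$ is large, then $W+M\le(j+1)^5$, and hence
\[
 M\,h_c(e,W+M)\le\frac{j^3}{\rho}\,h_c\big(j^2,(j+1)^5\big)<j^3H_j=T\,h(e,W).
\]
By \eqref{padeeq} we get $\theta_c\le(j^3+j^2)/\lfloor j^3/\rho\rfloor$, and the right side tends to $\rho$. This shows that $\theta_c\le\rho_c$ for all $c$. Since $\sum_c\theta_c=1$, it follows from \eqref{rhoeq} that $\theta_c=\rho_c$ for all $c$. The last assertion follows from Lemma \ref{alglem} (i).
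\end{proof}

\subsection{}
We return to Craig's lattices. Let $\Sigma$ be the set of $\alpha\in(0,1/2]$ for which there are primes $p_i\to\infty$ and integers $1\le k_i\le(p_i-1)/2$ with
\[
 k_i/p_i\to\alpha,\qquad \mu_{p_i}(k_i)/p_i\to2\alpha .
\]
A diagonal argument shows that $\Sigma$ is closed in $(0,1/2]$.

\begin{prop}\label{sigmaprop}
The set $\Sigma$ is countable.
\end{prop}

\begin{proof}
Let $\alpha$, $p_i$, $k_i$ be as above, and let $v_i$ be a minimal vector of $A_{p_i-1}^{(k_i)}$. By Lemma \ref{dictlem} (iii), both $N(v_i)$ and $\ell(v_i)$ are equal to $2\alpha p_i+o(p_i)$. An integer $z$ with $|z|\ge2$ satisfies $|z|\le z^2-|z|$. So the entries of absolute value at least $2$ contribute at most $N(v_i)-\ell(v_i)=o(p_i)$ to $\ell(v_i)$. Since the entries of $v_i$ add up to zero, each of the values $1$ and $-1$ is taken $\alpha p_i+o(p_i)$ times.

By Lemma \ref{dictlem} (i), we have $\limsup(\deg P_{v_i})/p_i\le1-\alpha$. Thus there is a limit distribution with $\theta_{1}=\theta_{-1}=\alpha$ and $\theta_0=1-2\alpha$. Now apply Theorem \ref{countthm}.
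\end{proof}

\begin{thm}\label{main}
For every $\epsilon>0$ there exist $\delta>0$ and $p_0$ with the following property. For every prime $p\ge p_0$, the inequality
\[
 \mu_p(k)\ge2k+\delta p
\]
holds for all but at most $\epsilon p$ of the integers $1\le k\le(p-1)/2$. In particular, $\mu_p(k)=2k$ for only $o(p)$ of these integers.
\end{thm}

\begin{proof}
We may assume that $\epsilon<1$. The set $\Sigma\cap[\epsilon/2,1/2]$ is compact and countable. So it is contained in a finite union $\mathcal O$ of open intervals of total length less than $\epsilon/4$. The set $K=[\epsilon/2,1/2]\setminus\mathcal O$ is compact and disjoint from $\Sigma$. For large $p$, at most $\epsilon p$ of the integers $1\le k\le(p-1)/2$ satisfy $k/p\notin K$.

It remains to find $\delta$ such that the inequality holds whenever $k/p\in K$ and $p$ is large. If there were none, we could choose $p_i\to\infty$ and $k_i$ with $k_i/p_i\in K$ and $\mu_{p_i}(k_i)<2k_i+p_i/i$. Any limit point of $k_i/p_i$ would then lie in $K\cap\Sigma$, which is empty.
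\end{proof}

\begin{rem}
By Example \ref{powerexa}, the set $\Sigma$ contains $1/m$ for every $m\ge2$. The constant $\delta$ has to depend on $\epsilon$, since the Legendre vectors give $\mu_p(k)\le p-1$ for $k$ close to $p/2$. We do not know whether all elements of $\Sigma$ are rational.
\end{rem}

\section{The minimum for $k>p/3$}\label{exactsec}

\subsection{}
For large $k$, a single logarithmic form can replace the differential equation of \S\ref{odesec}. It is a variant, allowing multiplicities, of the one behind R\'edei's results on lacunary polynomials \cite{Redei}.

\begin{prop}\label{gapprop}
Let $k\le(p-1)/2$, and let $v\in A^{(k)}$ be neither zero nor a Legendre vector. Then $N(v)\ge5k+1-p$.
\end{prop}

\begin{proof}
Let $m$, $f$, $g$ be as in \S\ref{formsec}. If $m\ge p$, then $N(v)\ge2p$ and we are done. Suppose that $m<p$, and put $F=f+g$ and $H=f-g$. Then $\deg F=m\ge k$ and $\deg H\le m-k$, by Lemma \ref{dictlem}. From $4fg=F^2(1-H^2/F^2)$ we get
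\[
 \sum_a\frac{|v(a)|\,\dd x}{x-a}-2\,\frac{\dd F}{F}=O(x^{-2k-1})\,\dd x .
\]
Moreover, $\sum_a\dd x/(x-a)=-\dd x/u$ and $p\ge2k+1$. Therefore
\[
 \omega:=2\,\frac{\dd F}{F}+\sum_a\frac{(1-|v(a)|)\,\dd x}{x-a}=O(x^{-2k-1})\,\dd x .
\]

Suppose that $\omega=0$. If $v(a)\ne0$, then exactly one of $f$ and $g$ vanishes at $a$, so $F(a)\ne0$. The residue at $a$ shows that $|v(a)|\equiv1\bmod p$, and hence $|v(a)|=1$. Thus the support of $v$ has $2m\le p-1$ elements. Choose $a$ with $v(a)=0$. The residue at this point gives $2\,{\rm ord}_aF+1\equiv0\bmod p$. This forces $m=(p-1)/2$ and $F=2(x-a)^m$. Now $fg=(x-a)^{p-1}-1$, so $H^2=F^2-4fg=4$. It follows that $f$ and $g$ are the polynomials $(x-a)^m\pm1$. Then $v$ is a Legendre vector, contrary to our assumption.

Hence $\omega\ne0$. Its finite poles are simple, so there are at least $2k+1$ of them. Let $s$ be the number of $a$ with $|v(a)|=1$. Then $\omega$ has at most $m+p-s$ finite poles, and so $s\le p+m-2k-1$. We conclude that
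\[
 N(v)\ge s+2(2m-s)\ge3m+2k+1-p\ge5k+1-p .\qedhere
\]
\end{proof}

\begin{thm}\label{exactthm}
Let $p$ be an odd prime and $1\le k\le(p-1)/2$.
\begin{itemize}
\item[(i)] If $(p-1)/3<k<(p-1)/2$, then $\mu_p(k)>2k$.
\item[(ii)] If $k\ge(2p-3)/5$, then $\mu_p(k)=p-1$.
\item[(iii)] If $k\ge(2p-1)/5$, then the minimal vectors of $A^{(k)}$ are exactly the $2p$ Legendre vectors.
\end{itemize}
\end{thm}

\begin{proof}
The Legendre vectors lie in $A^{(k)}$ and have norm $p-1$. By Proposition \ref{gapprop}, every other nonzero vector has norm greater than $2k$ in case (i), at least $p-2$ in case (ii), and at least $p$ in case (iii). To finish (ii), note that $N(v)\equiv\sum_av(a)=0\bmod2$, while $p-2$ is odd.
\end{proof}

Example \ref{powerexa} shows that neither endpoint can be included in (i).

\section{The Prouhet--Tarry--Escott constant}\label{ptesec}

\subsection{}
An {\em ideal solution of size $n$} of the Prouhet--Tarry--Escott problem is a pair of distinct multisets of integers $\{a_1,\ldots,a_n\}$ and $\{b_1,\ldots,b_n\}$ whose $j$th power sums agree for $1\le j<n$. Equivalently,
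\[
 \prod_i(x-a_i)-\prod_i(x-b_i)
\]
is a nonzero integer, called the {\em constant} of the solution. Primes which are known to divide the constant are used to restrict searches for solutions, see \cite{BI} and \cite{CMSV}. Rees and Smyth \cite{RS} proved that every prime $p$ with $n+2\le p<n+2+(n-3)/6$ has this property. Further primes have been found by computer for individual $n$ (\cite{RS}, \cite{CMSV}).

We combine the counting argument which gives the range of Rees and Smyth with convolution by the Legendre symbol,
\[
 (\chi*y)(a)=\sum_b\chi(a-b)\,y(b).
\]
This operator was applied to polynomials with small values in \cite{KMNS}. The sum $\sum_a\chi(a-b)\chi(a-b')$ is $p-1$ for $b=b'$ and $-1$ otherwise. So every $y:\FF_p\to\ZZ$ satisfies
\begin{equation}\label{parsevaleq}
 N(\chi*y)=pN(y)-\Big(\sum_ay(a)\Big)^2 .
\end{equation}
The next lemma is the well-known periodicity of Craig's lattices.

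\begin{lem}\label{gausslem}
Let $1\le t\le(p-1)/2$ and $n=(p-1)/2+t$. If $v\in A^{(n)}$, then $w=(\chi*v)/p$ lies in $A^{(t)}$, and $N(v)=pN(w)$.
\end{lem}

\begin{proof}
Let $\zeta$ be a primitive $p$th root of unity and $\PF=(\zeta-1)\subset\ZZ[\zeta]$. The map
\[
 v\mapsto\sum_{a=0}^{p-1}v(a)\zeta^a=\sum_j\Big(\sum_{a=0}^{p-1}v(a)\binom aj\Big)(\zeta-1)^j
\]
is a bijection from $A^{(1)}$ to $\PF$. Since $(p)=\PF^{p-1}$, it identifies $A^{(k)}$ with $\PF^k$ for $1\le k\le p-1$. Convolution by $\chi$ corresponds to multiplication by the quadratic Gauss sum, which generates $\PF^{(p-1)/2}$. So $\chi*v$ corresponds to an element of $\PF^{p-1+t}=p\PF^t$. The formula for the norm follows from \eqref{parsevaleq}.
\end{proof}

\begin{thm}\label{ptethm}
Let $n\ge2$, and let $p$ be a prime with $n<p\le2n+1$. The following are equivalent.
\begin{itemize}
\item[(i)] There are monic polynomials $f,g\in\FF_p[x]$ of degree $n$, both split into linear factors, such that $f-g$ is a nonzero constant.
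\item[(ii)] $p\in\{n+1,\,2n-1,\,2n+1\}$.
\end{itemize}
\end{thm}

\begin{proof}
For $p=n+1$ and $p=2n+1$ we may take $x^n$ and $x^n-1$. For $p=2n-1$ we take $D_n\pm2$, where $D_n$ is the Dickson polynomial defined by $D_n(z+z^{-1})=z^n+z^{-n}$. The roots of $D_n\pm2$ have the form $z+z^{-1}$ with $z^{p+1}=1$, so they lie in $\FF_p$.

Conversely, suppose that (i) holds and that $n+2\le p\le2n-3$. Put $v(a)={\rm ord}_af-{\rm ord}_ag$. Then $\ell(v)=2n$. By Lemma \ref{dictlem}, we have $v\in A^{(n)}$, and $P_v$ has degree exactly $d=p-1-n\ge1$. With $t$ as in Lemma \ref{gausslem}, we have $2t=p-1-2d$. The inequality $p\le2n-3$ means that $p\ge2d+5$.

Let $s_j$ be the number of $a$ with $|v(a)|\ge j$. Since $P_v$ takes each value at most $d$ times,
\begin{equation}\label{sjeq}
 s_j\ge p-(2j-1)d,\qquad \sum_{j\ge1}s_j=2n,\qquad\sum_{j\ge1}(2j-1)s_j=N(v).
\end{equation}
In particular $2p-2-2d\ge s_1+s_2+s_3\ge3p-9d$. So
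\begin{equation}\label{rangeeq}
 2d+5\le p\le7d-2,
\end{equation}
and hence $d\ge2$.

The vector $w=(\chi*v)/p\in A^{(t)}$ is nonzero, and $|w(a)|\le2n/p<2$ for all $a$. By Lemma \ref{dictlem} (iii), it therefore has at least $2t$ nonzero entries. Let $y={\rm sign}(v)$, so that $N(y)=s_1$ and $\sum_a|v(a)-y(a)|=2n-s_1$. At every point where $w\ne0$ we get
\[
 |\chi*y|\ge p-(2n-s_1)\ge d+2 .
\]
Together with \eqref{parsevaleq}, this gives $2t\,(s_1-2n+p)^2\le ps_1$. The function $(s-2n+p)^2/s$ increases for $s>2n-p$, and $s_1\ge p-d$. We conclude that $\Phi(p)\le0$, where
\[
 \Phi(z)=(z-1-2d)(d+2)^2-z(z-d).
\]

The function $\Phi$ is concave, and
\[
 \Phi(2d+5)=2d^2+d-9,\qquad \Phi(7d-2)=5d^3-25d^2+34d-16 .
\]
Both values are positive for $d\ge4$, which contradicts \eqref{rangeeq}. For $d=3$ we have $\Phi(11)=\Phi(17)=12$, so only $p=19$ remains. For $d=2$, the only prime in the range \eqref{rangeeq} is $11$.

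In these two cases we use $N(v)=pN(w)\ge2tp$. If $(p,d)=(19,3)$, then $2n=30$, and \eqref{sjeq} forces $(s_1,s_2,s_3,s_4)=(16,10,4,0)$. So $N(v)=66$, whereas $2tp=228$. If $(p,d)=(11,2)$, then $2n=16$, while $s_1\ge9$, $s_2\ge5$ and $s_3\ge1$. So $s_5=0$ and $N(v)\le9+15+5+7=36$, whereas $2tp=66$. Both cases are impossible.
\end{proof}

\begin{cor}\label{ptecor}
Every prime $p$ with $n+1<p<2n-1$ divides the constant of every ideal solution of size $n$.
\end{cor}

\begin{proof}
Otherwise the reductions modulo $p$ of $\prod_i(x-a_i)$ and $\prod_i(x-b_i)$ would satisfy Theorem \ref{ptethm} (i).
\end{proof}

By Theorem \ref{ptethm}, no argument modulo $p$ can add either endpoint to this interval.

\end{document}
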